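# A short proof of weak survival for the degree-normalised contact process on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su proved that the contact process with infection rates inversely proportional to degree has a weak survival phase on almost every augmented Galton–Watson tree with minimal offspring number at least 4. We give a short elementary proof that works on every tree of minimum degree at least 5. Global survival follows from gambler's ruin, and local extinction from counting infections by generation. A supplementary argument extends the theorem to minimal offspring number 3.

## 1. Introduction

Let $T$ be an infinite, locally finite tree with root $o$. Write $d(x)$ for the degree of a vertex $x$ and $|x|$ for its distance from $o$. We study the contact process $(\xi_t)$ started from $\xi_0=\{o\}$, in which an infected vertex $x$ recovers at rate $1$ and infects each healthy neighbour at rate $\lambda/d(x)$. Its critical values are

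$$
\begin{aligned}
\lambda_g(T)&=\inf\{\lambda:\ \mathbb P(\xi_t\neq\emptyset\text{ for all }t)>0\},\\
\lambda_\ell(T)&=\inf\{\lambda:\ \mathbb P(o\in\xi_t\text{ for arbitrarily large }t)>0\}.
\end{aligned}
$$

The process has a *weak survival phase* if $\lambda_g(T)<\lambda_\ell(T)$.

An *augmented Galton–Watson* (AGW) tree is a Galton–Watson tree whose root is joined by an extra edge to the root of an independent copy. If $h_{\min}$ is the smallest offspring number of positive probability, then every vertex has degree at least $h_{\min}+1$.

### Previous results

**Theorem (Su [9, Theorem 4.2]).** *If $h_{\min}\ge4$, then $\lambda_g(T)<\lambda_\ell(T)$ for almost every AGW tree $T$.*

Su's proof, the only one I know of, has four ingredients.

1. The ergodic theory of random walk on AGW trees shows that the critical values are almost surely constant.
2. A multi-level block construction bounds $\lambda_g$ from above.
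3. For $h_{\min}\ge6$, comparison with branching random walk bounds $\lambda_\ell$ from below. This uses a recurrence criterion for branching Markov chains and the spectral radius of the tree.
4. For $h_{\min}=4$ and $5$, the lower bound instead comes from a configuration-dependent supermartingale adapted from Pemantle [7]. Its parameters are tuned numerically in each case. For $h_{\min}=4$ the outcome is $\lambda_g\le1.46<1.50\le\lambda_\ell$.

Su notes that his method does not reach $h_{\min}\le3$.

On regular trees the model is the usual contact process with $\lambda$ rescaled. There, weak survival is due to Pemantle [7] for degree at least 4 and to Liggett [4] for degree 3, and Stacey [8] gave a simpler proof. Huang [3] treated the usual contact process on periodic trees. These results do not cover the present model on general AGW trees. Bartha, Komjáthy and Valesin [1] study degree-dependent rates, focusing on small $\lambda$.

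### What is new

**Theorem 1.** *If every vertex of a locally finite tree $T$ has degree at least $5$, then*
$$\lambda_g(T)\le\frac53<\frac74\le\lambda_\ell(T).$$

Su's theorem follows at once, with no moment assumption on the offspring law, since an AGW tree with $h_{\min}\ge4$ has all degrees at least $5$.

The complete proof is Section 2, and it uses none of the four ingredients above. For the lower bound on $\lambda_\ell$, we follow the genealogy of who infected whom, rather than the configuration in time. The only interaction we use is that *a vertex must recover before it can be infected again*. This can be exploited one edge at a time, by summing a geometric series.

Section 3, which is not needed for Su's theorem, goes one degree further.

**Theorem 2.** *If every vertex of a locally finite tree $T$ has degree at least $4$, then $\lambda_g(T)\le 5/3<42/25\le\lambda_\ell(T)$. In particular, Su's theorem also holds for $h_{\min}=3$.*

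We make no claim about $h_{\min}\le2$, and we do not try to optimise the constants.

## 2. Proof of Theorem 1

We use the usual graphical construction from independent Poisson processes. Each vertex carries recovery marks at rate $1$, and each ordered pair of neighbours $(x,y)$ carries arrows $x\to y$ at rate $\lambda/d(x)$. The total jump rate from a finite infected set $A$ is at most $(1+\lambda)|A|$, so there are only finitely many jumps in any bounded time interval.

### Global survival for $\lambda>5/3$

Suppose the infected set is $A\ne\emptyset$. Recoveries occur at rate $|A|$, and arrows leave vertices of $A$ at total rate $\lambda|A|$. Since $T$ is a tree, fewer than $|A|$ edges have both ends in $A$. Each of these carries arrows at total rate at most $2\lambda/5$. Hence new infections occur at rate at least $3\lambda|A|/5$.

So at each jump, whatever the past, $|\xi_t|$ goes up by one with probability at least $3\lambda/(3\lambda+5)>1/2$, and otherwise goes down by one. By comparison with gambler's ruin, it never reaches $0$ with probability at least $1-5/(3\lambda)>0$. Thus $\lambda_g\le5/3$.

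### Local extinction for $\lambda\le7/4$

An *episode* at $x$ is a maximal time interval during which $x$ is infected. Every episode except the initial one begins with an arrow from an infected neighbour, its *source*. We say that it is *caused* by the episode then in progress at the source. The initial episode has generation $0$, and an episode caused by one of generation $n$ has generation $n+1$.

List the episodes in order of their starting times. These times are stopping times, and the vertex, source and generation of an episode are known when it starts.

**Lemma.** *Let $\lambda>0$. Consider an episode at a vertex $x$ of degree $d$, and let $y$ be a neighbour of $x$. Given the past up to the start of this episode, the expected number of episodes it causes at $y$ is at most*
$$m(d)=\frac{2\lambda}{2d+\lambda}.$$
*If $y$ is its source, the bound improves to $m(d)/2$.*

*Proof.* Between any two infections of $y$ there is a recovery mark at $y$. So to cause at least $k$ episodes at $y$, the episode at $x$ must contain, in this order,

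$$\text{an arrow }x\to y,\quad\text{a recovery mark at }y,\quad\text{an arrow }x\to y,\quad\dots,$$

with $k$ arrows and $k-1$ marks in all. Wait for these items one after another. Each must arrive before the next recovery mark at $x$. This has probability $p=\lambda/(d+\lambda)$ for an arrow and $1/2$ for a mark. By the strong Markov property, all of them arrive in time with probability $p^k2^{-(k-1)}$. The expected number of episodes caused at $y$ is therefore at most
$$\sum_{k\ge1}p^k2^{-(k-1)}=\frac{2p}{2-p}=m(d).$$

If $y$ is the source, then $y$ is infected when the episode starts. One more recovery mark at $y$ is then needed at the beginning, which costs a further factor $1/2$. ∎

Give an episode at $x$ the *weight*

$$3\cdot2^{-|x|}\ \text{ if its source is the parent of }x,\qquad 4\cdot2^{-|x|}\ \text{ otherwise.}$$

Fix an episode at $x$, put $d=d(x)$, and measure weights in units of $2^{-|x|}$. Each episode it causes at the parent of $x$ has weight $8$, and each one it causes at a child has weight $3/2$. We sum the Lemma over the neighbours of $x$, with the source counting half.

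| Type of episode | Own weight | Bound on the expected weight it causes | Ratio |
|---|---|---|---|
| source is the parent | $3$ | $m(d)\left[\frac12\cdot8+(d-1)\cdot\frac32\right]$ | $m(d)\,\frac{3d+5}{6}$ |
| source is a child, $x\ne o$ | $4$ | $m(d)\left[8+(d-\frac32)\cdot\frac32\right]$ | $m(d)\,\frac{6d+23}{16}$ |
| $x=o$ | $4$ | $m(d)\cdot d\cdot\frac32$ | $m(d)\,\frac{6d}{16}$ |

For $d\ge5$ the first ratio is the largest, since it exceeds the second by $m(d)(6d-29)/48$. For $\lambda\le7/4$ we have $m(d)\le14/(8d+7)$, so every ratio is at most

$$\frac{21d+35}{24d+21}\le\frac{140}{141}\qquad(d\ge5).$$

Let $W_n$ be the total weight of generation $n$. Summing over its episodes gives $\mathbb E W_{n+1}\le\frac{140}{141}\,\mathbb E W_n$. Since $W_0=4$, the total weight $\sum_nW_n$ of all episodes has finite mean.

Every episode at $o$ has weight $4$, so almost surely there are only finitely many of them. Each has finite length, so $o$ is eventually healthy forever. Thus $\lambda_\ell\ge7/4$.

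This proves Theorem 1, and with it Su's theorem. ∎

### Remarks and attribution

The edge count in the survival argument is standard on regular trees, as is the use of exponentially decaying weights. Both appear in [7, Section 2]. Reproduction numbers on networks are familiar in epidemic modelling (see, for example, [5]). In particular, Parshani, Carmi and Havlin [6] treat reinfection of the source separately in an approximate computation of the epidemic threshold.

The weights have a simple origin. On the regular tree of degree $h+1$, replace $2^{-|x|}$ by $h^{-|x|/2}$, and the proportion $3:4$ by $\sqrt h:\sqrt{2h-1}$. The first two ratios in the table then both equal $m(h+1)\big(\sqrt h+\frac12\sqrt{2h-1}\big)$. This gives local extinction when
$$\frac{\lambda}{h+1}<\frac{2}{2\sqrt h+\sqrt{2h-1}-1}.$$
That is exactly Pemantle's supermartingale bound [7, Theorem 2.2(iv)], in the form quoted in [2]. For $h=4$ we rounded $2:\sqrt7$ to $3:4$.

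## 3. Supplement: proof of Theorem 2

Assume now that all degrees are at least $4$.

### Local extinction for $\lambda<42/25$

Repeat the argument of Section 2 with $(4/7)^{|x|}$ in place of $2^{-|x|}$. The weights $8$ and $3/2$ of the caused episodes become $7$ and $12/7$. The three ratios become

$$m(d)\,\frac{24d+25}{42},\qquad m(d)\,\frac{12d+31}{28},\qquad m(d)\,\frac{12d}{28}.$$

For $d\ge4$ the first is the largest, since it exceeds the second by $m(d)(12d-43)/84$. It is decreasing in $d$ because $24\lambda<50$. Hence every ratio is at most
$$\frac{\lambda(24d+25)}{21(2d+\lambda)}\le\frac{121\lambda}{168+21\lambda}<1,$$
and we conclude as before.

### Global survival for $\lambda>5/3$

Following Pemantle [7, Theorem 2.2(ii)], we add to $|A|$ a bonus for the components of $A$. To handle unbounded degrees, we make the bonus depend on the degree. Write $y^-$ for the parent of $y$, and put

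$$f(A)=|A|+\sum_{y\ne o}b_y(A),\qquad b_y(A)=\frac{\mathbf 1\{y\in A,\ y^-\notin A\}}{d(y^-)}.$$

In state $A$, the drift (expected rate of change) of $|A|$ is

$$(\lambda-1)|A|-\sum_{y\ne o:\ y,\,y^-\in A}\left(\frac{\lambda}{d(y)}+\frac{\lambda}{d(y^-)}\right).$$

A term $b_y$ with $y\notin A$ is zero, so its drift is nonnegative. The drift of $f$ is therefore at least a sum over $y\in A$ of the following contributions.

- If $y=o$, the contribution is $\lambda-1$.

- If $y^-\in A$, then $b_y$ jumps from $0$ to $1/d(y^-)$ when $y^-$ recovers. The contribution is
$$\lambda-1-\frac{\lambda}{d(y)}-\frac{\lambda-1}{d(y^-)}\ \ge\ \frac{2\lambda-3}{4}.$$

- If $y^-\notin A$, then $b_y$ drops to $0$ when $y$ recovers or $y^-$ is infected. This happens at rate at most $1+\lambda d(y^-)/4$. The contribution is at least
$$\lambda-1-\frac1{d(y^-)}-\frac\lambda4\ \ge\ \frac{3\lambda-5}{4}.$$

All three lower bounds are positive for $\lambda>5/3$. So the drift of $f$ is at least $\varepsilon|A|$ for some $\varepsilon\in(0,1)$ depending only on $\lambda$.

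Let $(A_n)$ be the jump chain of the process, absorbed at $\emptyset$, and let $\Delta_n=f(A_{n+1})-f(A_n)$. The total jump rate is at most $(1+\lambda)|A|$, so
$$\mathbb E[\Delta_n\mid A_n]\ge\delta:=\frac{\varepsilon}{1+\lambda}\qquad\text{when }A_n\ne\emptyset.$$
Also $|\Delta_n|\le3$. Indeed, changing the state of one vertex $v$ changes $|A|$ by $1$, its own bonus by at most $1$, and the bonus of each of its children by at most $1/d(v)$.

Put $s=\delta/9$. Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, we get
$$\mathbb E[e^{-s\Delta_n}\mid A_n]\le1-s\delta+9s^2=1\qquad\text{when }A_n\neq\emptyset.$$
Thus $e^{-sf(A_n)}$ is a supermartingale. As $f(\emptyset)=0$ and $f(\{o\})=1$, it follows that $\mathbb P(A_n=\emptyset)\le e^{-s}$ for every $n$. The process therefore survives with probability at least $1-e^{-s}>0$. ∎
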